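\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -10mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\PGL}{PGL(2,\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Quad-equations from zero curvature representations\\
of discrete Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boll and Suris derived the known discrete relativistic Toda type
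equations, case by case, from 3D consistent systems of
quad-equations, and used these systems to compute zero curvature
representations. We reverse the last step. Let a Toda type system
with arbitrary holomorphic edge Lagrangians on a triangulation of
the plane have a zero curvature representation in a complex simple
Lie group, not reducible to a proper subgroup on any edge. Then the
group is $\PGL$, the system is a restriction of multi-affine
quad-equations, and these equations are 3D consistent. Neither
translation invariance nor a spectral parameter is required. The
result extends, with two necessary qualifications, to general planar
graphs.
\end{abstract}

\section{Introduction}
\label{Sect intro}

Integrability of a lattice equation can be recognized in several
ways. The traditional one is a zero curvature representation. For
equations on quadrilaterals there is also 3D consistency
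\cite{BS02,N02}, from which such a representation can be computed.
Equations of the Toda type live on the stars of a graph, and their
zero curvature representations are usually found by splitting them
into quad-equations with auxiliary fields. Boll and Suris
\cite{BoS10} found such a splitting for the non-symmetric discrete
relativistic Toda type equations, and so completed the picture for
the known list. Their proof is a verification for each member of
this list. It leaves open whether an integrable Toda type system
could have no quad-equations behind it, or could need transition
matrices of higher rank.

We show that on triangulations neither can happen, provided the
transition matrices do not reduce to a proper subgroup on any edge.
Thus the list in the theorem of \cite{BoS10} is replaced by a
structural hypothesis, and the quad-equations are constructed by one
argument for all systems at once. The Lagrangians may be different
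on all edges, need not depend on differences of fields, and are not
assumed to be algebraic in any coordinates.

Toda type systems and quad-equations are recalled in Sections
\ref{Sect Toda} and \ref{Sect quad}. The main theorem is formulated
in Section \ref{Sect main}. In Section \ref{Sect edge} we reduce the
zero curvature condition to one functional equation per edge. This
equation is solved for $2\times2$ matrices in Section
\ref{Sect PGL}, and 3D consistency is derived in Section
\ref{Sect triangle}. Groups of higher rank are excluded in Section
\ref{Sect rank}. In Section \ref{Sect RTL} we return to the
relativistic Toda type equations and discuss the hypotheses. Open
questions are collected in Section \ref{Sect concl}.

\section{Toda type systems and zero curvature representations}
\label{Sect Toda}

Discrete relativistic Toda type equations have the form
\begin{multline}\label{dRTL}
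F(\widetilde x_k-x_k)-F(x_k-\underline{x}_k)\\
=G(x_{k+1}-x_k)-G(x_k-x_{k-1})
+H(\underline{x}_{k+1}-x_k)-H(x_k-\widetilde x_{k-1}),
\end{multline}
where $\widetilde x$ and $\underline x$ denote the forward and the
backward time shifts. The first integrable example appeared in
\cite{Su96}; see \cite{Su03,Su18} for surveys. Adler classified the
equations which keep the form \eqref{dRTL} under a Legendre
transformation \cite{A99}, placed them on the regular triangular
lattice \cite{A00}, and introduced Toda type systems and their zero
curvature representations on arbitrary planar graphs \cite{A01}. An
elliptic system, which is not invariant under shifts of the fields,
was studied in \cite{AS04}. All these systems are Lagrangian, and we
take this property as the definition.

Let $\Gamma$ be a strongly regular polytopal cell decomposition of
the oriented plane. In particular, all vertices have valence at
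least 3.

\begin{definition}
Assign to each vertex $v$ a field $x_v$ in a disc around $0\in\C$,
and to each edge $e=(u,v)$ a holomorphic function
$\Lambda_e(x_u,x_v)$ such that
$\rho_e=\partial^2\Lambda_e/\partial x_u\partial x_v$ does not
vanish. The corresponding {\em Toda type system} reads
\begin{equation}\label{Toda}
E_v:=\sum_{e\ni v}\frac{\partial\Lambda_e}{\partial x_v}=0 .
\end{equation}
We put $h_e=1/\rho_e$, and call $e$ {\em factorized} if $h_e$ is a
product of a function of $x_u$ and a function of $x_v$.
\end{definition}

We work near a given solution, normalized to be $x\equiv0$, and
shrink the discs when necessary. Let $\bG$ be a connected complex
simple Lie group of adjoint type, regarded as a matrix group, and
let $\g$ be its Lie algebra.

\begin{definition}\label{Def zcr}
A {\em zero curvature representation} of \eqref{Toda} assigns to
each directed edge $e=(u,v)$ a holomorphic function
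$L(x_u,x_v)\in\bG$, the transition matrix from the face on the right
of $e$ to the face on its left. Reversal of $e$ inverts $L$. If
$L_1,\dots,L_n$ belong to the edges leaving a vertex $v$, in
counterclockwise order, it is required that
\begin{equation}\label{zcr}
L_n\cdots L_2L_1={\bf 1}\quad\text{whenever}\quad E_v=0 .
\end{equation}
The representation is {\em essential} if, for every edge, the values
of the logarithmic derivatives $L_{x_u}L^{-1}$ and $L_{x_v}L^{-1}$
generate $\g$.
\end{definition}

Equivalently, no transition matrix takes all its values in one coset
of a proper connected Lie subgroup. For $\bG=\PGL$ this means that
there is no pair $w,w'\in\C P^1$ with $w=L[w']$ for all values of
the fields, where $L[\,\cdot\,]$ denotes the M\"obius action. Apart
from essentiality, Definition \ref{Def zcr} is the one of
\cite{A01,BoS10}, taken at a fixed value of the spectral parameter.

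\section{Quad-equations and 3D consistency}
\label{Sect quad}

The double $\cD$ of $\Gamma$ has black vertices, which are the
vertices of $\Gamma$, and white vertices, which are the faces of
$\Gamma$. An edge of $\Gamma$ with fields $x,y$ gives a
quadrilateral of $\cD$ with white fields $w,w'\in\C P^1$. A
quad-equation $Q(x,y,w,w')=0$ is {\em multi-affine} if $Q$ has
degree at most one in each argument. It can then be written as
\begin{equation}\label{quad}
w=L(x,y)[w'],\qquad L=L^{00}+xL^{10}+yL^{01}+xyL^{11}.
\end{equation}
We call such a matrix $L$ {\em bilinear}.

To a multi-affine polynomial $K(x,y,z,t)$ one associates the
biquadratics $K^{xy}=K_zK_t-KK_{zt}$, etc. With
$\disc_x p=p_x^2-2pp_{xx}$ one has \cite[Lemma 1]{ABS09}
\begin{equation}\label{hyperdet}
\disc_xK^{xt}=\disc_yK^{yt}=\disc_zK^{zt}.
\end{equation}
A solution of a system of quad-equations is {\em non-singular} if no
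biquadratic $Q^{xw}$ of an edge of $\cD$ vanishes on it. We say that
\eqref{Toda} is a {\em restriction} of this system if the black
fields of every non-singular solution satisfy \eqref{Toda}, and
every solution of \eqref{Toda} extends to $\cD$ with an arbitrary
value at one white vertex.

Restrictions of this kind were found in \cite{BS02,ABS03} by means
of three-leg forms
\begin{equation}\label{3leg}
\psi(x,w)-\psi'(x,w')=\partial\Lambda_e(x,y)/\partial x,
\end{equation}
with one function $\psi$ attached to each edge of $\cD$. The left
sides cancel in the sum around a black vertex, and therefore the
matrices \eqref{quad} form a zero curvature representation.

A triangular face of $\Gamma$ is a white vertex $w$ of valence 3.
Let $x,y,z$ be its neighbors, and let its three quadrilaterals carry
$(y,z,w,w_1)$, $(z,x,w,w_2)$ and $(x,y,w,w_3)$.

\begin{definition}
The three quad-equations around $w$ are {\em 3D consistent} if there
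are irreducible multi-affine equations for $(x,t,w_2,w_3)$,
$(y,t,w_3,w_1)$ and $(z,t,w_1,w_2)$ which, for generic initial data
$w,x,y,z$, yield one and the same value of $t$. The {\em tetrahedron
property} holds if $t$ does not depend on $w$.
\end{definition}

This is the notion of \cite{ABS09,B11}, where the six faces of the
cube may carry different equations. Those papers classify consistent
cubes under additional assumptions, with multi-affinity taken as
given. Lax matrices for five-point Toda type equations were derived
from another consistency property in \cite{K20}, and $2\times2$ Lax
pairs of a prescribed form on quadrilaterals were classified in
\cite{H08}. We know of no earlier result which starts from an
arbitrary zero curvature representation of a Toda type system.

\section{From zero curvature representations to quad-equations}
\label{Sect main}

Our main result is the following.

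\begin{theorem}\label{Th main}
Let a Toda type system on $\Gamma$ possess an essential zero
curvature representation with values in a simple group $\bG$.
\begin{itemize}
\item[\rm a)] For each edge $e$ there are local coordinates for its
two fields in which $h_e$ is a biquadratic polynomial.
\item[\rm b)] If some face of $\Gamma$ has an odd number of sides,
then $\bG=\PGL$.
\item[\rm c)] Let $\bG=\PGL$, and let every face with two
consecutive factorized edges be a triangle. Then, after one change
of the local coordinate at each vertex, all transition matrices are
bilinear up to scalar factors. The multi-affine quad-equations
\eqref{quad} have the three-leg forms \eqref{3leg}, and the Toda type
system is their restriction.
\item[\rm d)] Under the assumptions of {\rm c)}, the quad-equations
around each triangular face are 3D consistent and have the
tetrahedron property.
\end{itemize}
In particular, on any triangulation of the plane, every Toda type
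system with an essential zero curvature representation is a
restriction of a 3D consistent system of multi-affine
quad-equations.
\end{theorem}

If $\bG$ is semisimple of adjoint type, the theorem applies to each
of its simple factors; in case b) they all equal $\PGL$. Together
with the construction recalled in Section \ref{Sect quad}, the
theorem gives an equivalence. On a triangulation, an essential
representation exists if and only if the system comes from
multi-affine quad-equations with three-leg forms \eqref{3leg}, none
of which holds identically for constant $w,w'$.

The proof occupies Sections \ref{Sect edge}--\ref{Sect rank}.
Throughout these sections the representation is essential.

\section{Transition matrices across one edge}
\label{Sect edge}

Consider a vertex with the field $x$ and with the neighbors
$y_1,\dots,y_n$ in counterclockwise order. Let $L_k=L(x,y_k)$ be the
transition from the face number $k-1$ to the face number $k$, with
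indices taken modulo $n$.

\begin{lemma}\label{Lem corner}
There are holomorphic functions $X_k(x)\in\g$ such that
\begin{equation}\label{corner}
\frac{\partial L_k}{\partial y_k}=\rho_kX_kL_k=\rho_kL_kX_{k-1},
\qquad L_n\cdots L_1=\exp\big(E_vX_n(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_k\ne0$, the terms $t_k=\partial\Lambda_k/\partial x$ of
$E_v$ can replace the $y_k$ as coordinates. Differentiate
\eqref{zcr} along $\partial_{t_{k+1}}-\partial_{t_k}$, which is
tangent to the hypersurface $t_1+\dots+t_n=0$; for $k=n$, first
permute the factors cyclically. We get
\[
L_{k+1}^{-1}\,\partial_{t_{k+1}}L_{k+1}=(\partial_{t_k}L_k)\,L_k^{-1}.
\]
As $n\ge3$, the variables $x,t_k,t_{k+1}$ are independent on the
hypersurface. Hence both sides depend on $x$ only, and we call their
common value $X_k$. Now the product $\Pi=L_n\cdots L_1$ satisfies
$\partial_{t_k}\Pi=X_n\Pi$ for all $k$, and $\Pi={\bf 1}$ for
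$E_v=0$. This gives the last formula.
\end{proof}

Thus each corner of each face carries a curve in $\g$. Take an edge
directed from $x$ to $y$, and let $X(x),Y(y)$ be the curves at its
ends in the left face. Lemma \ref{Lem corner}, applied at both ends,
gives
\begin{equation}\label{dL}
L_y=\rho XL,\qquad L_x=-\rho YL .
\end{equation}
The curves in the right face are $X^-(x)=L^{-1}XL$ and
$Y^-(y)=L^{-1}YL$. The compatibility condition of \eqref{dL} is
$(\rho X)_x+(\rho Y)_y=\rho^2[X,Y]$, that is,
\begin{equation}\label{edge}
[X,Y]=h\,(X'+Y')-h_xX-h_yY .
\end{equation}
This equation has the form of the classical Yang--Baxter equation.
Under changes of coordinates, $X\partial_x$ and $Y\partial_y$
transform as vector fields and $h\,\partial_x\wedge\partial_y$ as a
bivector. The two ends play symmetric roles, up to the sign of $h$.

Let $U$ and $V$ be the linear spans of the values of $X$ and $Y$.
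They generate $\g$, and $[U,V]\subset U+V$. If $X\equiv0$, then
$(\rho Y)_y=0$ and $\dim V\le1$, which is impossible. So $U,V\ne0$.
Moreover,
\begin{equation}\label{dim3}
\dim(U+V)\ge3,
\end{equation}
since otherwise $U+V$ would be a subalgebra. We say that $X$ has
{\em constant direction} if $\dim U=1$.

Next, let $x,y,z$ be the fields of a triangular face in
counterclockwise order, with the curves $X,Y,Z$. Denote the
functions $h_e$ of its sides by $h(x,y)$, $f(y,z)$, $g(z,x)$, and
define a skew-symmetric bracket by
\begin{equation}\label{bracket}
\{x,y\}=h,\qquad\{y,z\}=f,\qquad\{z,x\}=g .
\end{equation}
Its Jacobi identity is the condition $T=0$, where
\begin{equation}\label{T}
T=f_yh-fh_y+g_zf-gf_z+h_xg-hg_x .
\end{equation}
Substitute \eqref{edge} for the three sides, and its derivatives,
into $[X,[Y,Z]]+[Y,[Z,X]]+[Z,[X,Y]]=0$. The terms with $X''$ cancel,
and the coefficients of $X'$ and $X$ are $-T$ and $T_x$. By cyclic
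symmetry,
\begin{equation}\label{Jacobi}
T\,(X'+Y'+Z')=T_xX+T_yY+T_zZ .
\end{equation}

\section{The group $\PGL$}
\label{Sect PGL}

In this section and the next, $\g=\sll$. Transition matrices are
taken up to scalar factors, and $(\,\cdot\,)_0$ denotes the
traceless part. Put $\langle M,N\rangle=2\tr MN$. A matrix
$M\in\sll$ acts on $\C P^1$ as a quadratic vector field
$M[w]\partial_w$, whose discriminant is $\langle M,M\rangle$.

\begin{lemma}\label{Lem bilinear}
For each edge there are local coordinates in which $L$ is bilinear
and
\begin{equation}\label{hXY}
h=\det L,\qquad X=(L_y\adj L)_0,\qquad Y=-(L_x\adj L)_0 .
\end{equation}
In these coordinates $X(x)$ and $Y(y)$ are at most quadratic, and
\begin{equation}\label{discs}
\disc_yh=\langle X,X\rangle,\qquad \disc_xh=\langle Y,Y\rangle,\qquad
\disc_xX[w]=\disc_yY[w].
\end{equation}
\end{lemma}

\begin{proof}
Regard $\PGL$ as an open subset of $\C P^3$. Cosets of one-parameter
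subgroups lie on straight lines, because $\exp(sM)$ is a linear
combination of $\bf 1$ and $M$. By \eqref{dL} and \eqref{dim3}, the
image of $L$ is a surface ruled by the lines $x={\rm const}$ and
also by the lines $y={\rm const}$. We use the classical argument for
doubly ruled surfaces.

If generic lines of the first family are skew, three of them
determine a smooth quadric. It contains their transversals, hence
the whole surface. The Segre parametrization of the quadric shows
that $L$ is bilinear in two functions $\xi(x)$, $\eta(y)$ with
values in $\C P^1$.

Otherwise two lines of the first family span a plane, which contains
all lines of the second family. So $\tr(LC)=0$ with a constant
$C\ne0$. If $C$ had rank one, $L$ would send a fixed point of
$\C P^1$ to a fixed point, which is excluded. Hence we can replace
$L$ by $LC$ and assume $\tr L=0$. Then \eqref{dL} gives
$\tr XL=\tr YL=0$, so we can take $L=[X,Y]$. Now
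$[X,Y']-\rho XL$ and $[X',Y]+\rho YL$ are multiples of $L$. Multiply
them by $Y$ and by $X$, respectively, and take traces. Both
$\tr([X,Y']Y)$ and $\tr([X',Y]X)$ turn out to be
$-\frac12\rho\tr L^2=\rho\det L$. Therefore
\begin{equation}\label{plane}
\langle[X,X'],Y\rangle=-\langle X,[Y,Y']\rangle\not\equiv0 .
\end{equation}
In particular $\dim U,\dim V\ge2$. The values of $[X,X']$ span a
line if $\dim U=2$, and span $\sll$ if $\dim U=3$. Comparing the
ranks of the two sides of \eqref{plane} as kernels in $x,y$, we find
$\dim U=\dim V$.

If both dimensions equal 2, then $X$ and $Y$ are proportional to
linear polynomials in some $\xi(x)$ and $\eta(y)$, and $[X,Y]$ is
proportional to a bilinear matrix. If both equal 3, then
\eqref{plane} gives $[X,X']=\Phi X$ and $[Y,Y']=-\Phi^*Y$ with a
constant operator $\Phi$. So the quadratic form
$\langle\Phi M,M\rangle$ vanishes on both curves. This form is not
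zero: otherwise $\Phi=[M_0,\cdot\,]$, hence $[X,X'+M_0]=0$, and $X$
would lie in a plane. Since $X$ spans $\sll$, the form defines a
smooth conic. Let $P(\xi)$ be its quadratic parametrization. Then
$L$ is proportional to $[P(\xi),P(\eta)]/(\xi-\eta)$, which is
bilinear.

So $L$ is bilinear in $\xi,\eta$ in all cases, and after M\"obius
transformations $\xi(0)=\eta(0)=0$. The matrix
$(L_\eta\adj L)_0$ depends only on $\xi$, and $(L_\xi\adj L)_0$ only
on $\eta$. By \eqref{dL}, the function $\rho\det L/(\xi'\eta')$ is
then independent of $y$ and of $x$. We scale $L$ to make it equal to
1. If $\xi$ had a zero of order $m\ge2$ at $x=0$, the order of
$h=\det L/(\xi'\eta')$ in $x$ would be congruent to 1 modulo $m$,
whereas $h\ne0$. Hence $\xi$, and likewise $\eta$, is a local
coordinate, and \eqref{hXY} follows.

For $L=M+yN$, the discriminant of $\det L$ in $y$ equals the
discriminant of the characteristic polynomial of $N\adj M$. This
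gives the first two formulas in \eqref{discs}. Finally, $X[w]$ and
$Y[w]$ are, up to sign, the biquadratics $Q^{xw}$ and $Q^{yw}$ of
equation \eqref{quad}, so the third formula is \eqref{hyperdet}.
\end{proof}

We call $\xi,\eta$ the {\em projective coordinates} of the edge. Let
$x$ be an arbitrary coordinate, and let
$S=S(\xi;x)=\xi'''/\xi'-\frac32(\xi''/\xi')^2$ be the Schwarzian
derivative. A vector field $u\,\partial_x$ is quadratic in $\xi$ if
and only if $u'''+2Su'+S'u=0$, and its discriminant is then
$u'^2-2uu''-2Su^2$. Thus, in arbitrary coordinates,
\begin{equation}\label{Schwarz}
X'''+2SX'+S'X=0,\qquad
\langle Y,Y\rangle=h_x^2-2hh_{xx}-2Sh^2 .
\end{equation}

\begin{lemma}\label{Lem aux}
{\rm a)} If $\tilde h\,(X'+Y')=\tilde h_xX+\tilde h_yY$ for a
holomorphic function $\tilde h(x,y)$, then $\tilde h=0$.

{\rm b)} If $X$ has constant direction, the edge is factorized. More
precisely, $h_x=0$ in a coordinate in which $X$ is constant.

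{\rm c)} On a factorized edge, exactly one of $X,Y$ has constant
direction.
\end{lemma}

\begin{proof}
a) Put $\tau=\langle X'+Y',[X,Y]\rangle$. Pairing with $[X,Y]$ gives
$\tilde h\tau=0$, while \eqref{edge} gives $h\tau=-4\det[X,Y]$. If
$\tau\equiv0$, then $X(x)$ and $Y(y)$ have a common eigenvector for
all $x,y$. Near a generic point, an eigendirection of $X(x)$ then
coincides identically with an eigendirection of $Y(y)$, so it is
constant. This contradicts essentiality.

b) For constant $X$, the $x$-derivative of \eqref{edge} reads
$h_xY'-h_{xy}Y=h_{xx}X$. If $h_x\not\equiv0$, then $Y$ spans at most
a line modulo $X$, contrary to \eqref{dim3}.

c) Choose coordinates with $h=1$. Then $[X,Y]=X'+Y'$, so
$[X'(x),Y'(y)]=0$. If neither $X$ nor $Y$ is constant, all values of
$X'$ and $Y'$ lie on one line $\C N$. Then $X=X(0)+a(x)N$ and
$Y=Y(0)+b(y)N$ with non-constant $a,b$, and $[X,Y]\in\C N$. So all
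brackets of $X(0),Y(0),N$ lie in $\C N$, and these elements generate
a solvable algebra. Hence one of the curves is constant. By
\eqref{dim3}, the other one does not have constant direction.
\end{proof}

\begin{lemma}\label{Lem match}
Under the assumptions of Theorem {\rm\ref{Th main} c)}, the
projective coordinates at a vertex which come from two consecutive
edges differ by a M\"obius transformation.
\end{lemma}

\begin{proof}
Let $X$ be the curve at the corner between the two edges, and let
$\sigma$ be the difference of the two Schwarzian derivatives. By
\eqref{Schwarz}, $(\sigma u^2)'=0$ for each component $u$ of $X$. If
$X$ has two linearly independent components, then $\sigma=0$.

Otherwise both edges are factorized, so the face is a triangle
$(x,y,z)$. By Lemma \ref{Lem aux} b), on suitable open subsets we
can choose coordinates with $X$ constant and $h=g=1$. Then
$T=f_y-f_z$. By \eqref{Jacobi} and Lemma \ref{Lem aux} a), applied
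to the edge $(y,z)$, we have $T=0$, so that $f=f(y+z)$. The curves
$Y,Z$ do not have constant direction. By the first part of the
proof, the sides of the triangle therefore define unique Schwarzian
derivatives $S_y$ at $y$ and $S_z$ at $z$. Formula \eqref{Schwarz}
for the edges $(x,y)$ and $(z,x)$ gives
$-2S_y=\langle X,X\rangle=-2S_z$. For the edge $(y,z)$ it gives
\[
\langle Y,Y\rangle=f_z^2-2ff_{zz}-2S_zf^2
=f_y^2-2ff_{yy}-2S_yf^2=\langle Z,Z\rangle .
\]
The two Schwarzian derivatives at $x$ are
$-\frac12\langle Y,Y\rangle$ and $-\frac12\langle Z,Z\rangle$, so
they coincide.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th main} c)}]
M\"obius transformations preserve bilinearity up to a scalar factor.
By Lemmas \ref{Lem bilinear} and \ref{Lem match}, one coordinate per
vertex therefore serves for all edges.

Given a solution of \eqref{Toda}, condition \eqref{zcr} allows us to
propagate an arbitrary value of one white field consistently over
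the plane. Conversely, for a solution of the quad-equations, the
monodromy $\exp(E_vX_n)$ fixes the white field $w_n$. If the
solution is non-singular, then $X_n[w_n]\ne0$. Since $E_v$ is small,
this forces $E_v=0$.

For the three-leg forms put, locally in the white fields,
$\psi_k(x,w)=\int dw/X_k(x)[w]$. Let $w_k=L_k[w_{k-1}]$. By
\eqref{corner}, the expression
\[
\psi_k(x,w_k)-\psi_{k-1}(x,w_{k-1})-\partial\Lambda_k/\partial x
\]
depends neither on $w_{k-1}$ nor on $y_k$. These $n$ functions of
$x$ add up to zero by \eqref{zcr}, so they can be absorbed into the
$\psi_k$.
\end{proof}

\section{Triangular faces}
\label{Sect triangle}

We consider a triangular face in the projective coordinates just
constructed.

\begin{lemma}\label{Lem Poisson}
The bracket \eqref{bracket} satisfies the Jacobi identity.
\end{lemma}

\begin{proof}
By \eqref{T}, $T$ has degree at most 2 in each variable, so it is an
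element of $\sll\otimes\sll\otimes\sll$. By \eqref{Jacobi}, it is
annihilated by the Lie algebra
$\mathfrak a\subset\sll\oplus\sll\oplus\sll$ generated by the vector
fields
\[
\ell(X)\partial_x+\ell(Y)\partial_y+\ell(Z)\partial_z,
\qquad\ell\in\g^* .
\]
Suppose that $T\ne0$.

Let $\mathfrak a$ be non-solvable, and let $\mathfrak s$ be a simple
ideal of its Levi subalgebra. The adjoint representation has no
invariants, so $\mathfrak s$ projects isomorphically onto at least
two summands, say the first two. After a M\"obius transformation of
$y$, it projects onto the diagonal of $\sll\oplus\sll$. The diagonal
is a maximal subalgebra. If $\mathfrak a$ projected onto the whole
sum, so would its Levi subalgebra, and the diagonal would be an
ideal. Hence $\mathfrak a$ projects onto the diagonal, which means
that $X$ and $Y$ are the same quadratic polynomial. But then
$\tilde h=(x-y)^2$ contradicts Lemma \ref{Lem aux} a).

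Let $\mathfrak a$ be solvable. Each of its three projections lies in
a Borel subalgebra, so after M\"obius transformations
\[
X=X_0+xX_1,\qquad Y=Y_0+yY_1,\qquad Z=Z_0+zZ_1 .
\]
The last formula in \eqref{discs} gives $Y_1=\epsilon_2X_1$ and
$Z_1=\epsilon_3X_1$ with $\epsilon_i=\pm1$. By \eqref{dim3},
$X_1\ne0$, and any two of $X_0,Y_0,Z_0$ are independent modulo
$X_1$. Functionals with $\ell(X_1)=0$ give a two-dimensional space
of constant vector fields annihilating $T$. It follows that $T$ is a
polynomial in one linear form $m=m_1x+m_2y+m_3z$, with all
$m_i\ne0$. Its degree $d$ is at most 2. Apply to \eqref{Jacobi} a
functional with $\ell(X_1)=1$ and compare the terms of degree $d$:
\[
(1+\epsilon_2+\epsilon_3)\,m=d\,(m_1x+\epsilon_2m_2y+\epsilon_3m_3z).
\]
For $d=0$ this is impossible, since $1+\epsilon_2+\epsilon_3$ is
odd. For $d>0$ it gives $\epsilon_2=\epsilon_3=1$ and $d=3$, which
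is impossible as well.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th main} d)}]
Write the three quad-equations as
\[
w=A(x,y)[w_3]=B(y,z)[w_1]=C(z,x)[w_2],
\]
and put $M_1=C^{-1}A$, $M_2=A^{-1}B$, $M_3=B^{-1}C$. Then
\begin{equation}\label{top}
w_2=M_1[w_3],\qquad w_3=M_2[w_1],\qquad w_1=M_3[w_2].
\end{equation}
By Lemma \ref{Lem Poisson}, the bracket \eqref{bracket} has a local
Casimir function $t$, with
\[
(t_x,t_y,t_z)=\nu\,(f,g,h),\qquad\nu\ne0 .
\]
By \eqref{dL}, $(h\partial_y-g\partial_z)M_1=0$. Hence
$M_1=M_1(x,t)$, and likewise $M_2=M_2(y,t)$, $M_3=M_3(z,t)$. We
show that, for a suitable choice of $t$, these matrices are bilinear
and depend on both arguments. Then \eqref{top} are irreducible
multi-affine equations, and each of them yields the same value
$t=t(x,y,z)$, which proves the claim.

{\em Step 1: dependence on $t$.} For fixed generic $x$, the matrix
$M_1$ runs along a line in $\C P^3$. Both $y$ (for fixed $z$) and
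$z$ (for fixed $y$) are projective parameters on this line. Express
each of $x,y,z$ through $t$ and the other two. We see that
$S(y;t)=S(z;t)$, and that this is a function of $x$ and $t$ only. By
cyclic symmetry, all three Schwarzian derivatives coincide and
depend on $t$ alone. We change $t$ so that they vanish. Then the
$M_i$ are linear in $t$, and $t$ is fractional-linear in each of
$x,y,z$.

A fractional-linear function is rationally determined by three of
its values. Applying this to each variable in turn, we see that $t$
is rational. So it is defined by a multi-affine equation
$K(x,y,z,t)=0$. On this hypersurface $t_z=-K^{xy}/K_t^2$, etc., and
therefore
\[
-\nu K_t^2=K^{yz}/f=K^{zx}/g=K^{xy}/h .
\]
This quantity is independent of $x$, of $y$ and of $z$, so it is a
constant $c$. Since $K^{zx}K^{xy}=K_t^2K^{xt}$ on $K=0$, we obtain
\begin{equation}\label{hi}
h_1:=\nu gh=-K^{xt}/c,\quad h_2:=\nu hf=-K^{yt}/c,\quad
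h_3:=\nu fg=-K^{zt}/c .
\end{equation}
By \eqref{hyperdet}, these biquadratics have a common discriminant
$r(t)$ with respect to their first arguments.

{\em Step 2: derivatives.} Put $N=\nu A^{-1}(fX+gY+hZ)A$,
$X^-=A^{-1}XA$ and $Y^-=A^{-1}YA$. For $M_1(x,t)$ the two partial
derivatives are $\partial_x-(f/h)\partial_z$ and
$(\nu g)^{-1}\partial_y$. For $M_2(y,t)$ they are
$\partial_y-(g/h)\partial_z$ and $(\nu h)^{-1}\partial_z$. From
\eqref{dL} we get, modulo scalar matrices,
\begin{equation}\label{dM}
\begin{aligned}
M_1^{-1}\partial_xM_1&=-N/h_1, &\qquad M_1^{-1}\partial_tM_1&=X^-/h_1,\\
(\partial_yM_2)M_2^{-1}&=-N/h_2, & (\partial_tM_2)M_2^{-1}&=Y^-/h_2 .
\end{aligned}
\end{equation}
So $N$ is a function of $(x,t)$ and also of $(y,t)$, hence
$N=N(t)$. If $N\equiv0$, then $X^-/h_1$ does not depend on $x$ and
$Y^-/h_2$ does not depend on $y$. Both $X^-$ and $Y^-$ would have
constant direction, contrary to \eqref{dim3}. Thus $N\not\equiv0$.
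Cyclic permutations replace $N$ by conjugate matrices.

{\em Step 3: dependence on $x$.} The matrix $M_1$ is rational in
$x,t$, and
\[
M_1(x,t)=M_1(0,t)\exp\Big(-N(t)\int_0^x\frac{dx}{h_1(x,t)}\Big).
\]
If $N$ is nilpotent, the integral must be rational. Then
$h_1(\cdot,t)$ has a double root in $\C P^1$, the integral is
fractional-linear, and $M_1$ has degree 1 in $x$.

Otherwise the ratio of the eigenvalues of the exponential must be
rational. Then $h_1(\cdot,t)$ has distinct roots $x_\pm(t)$, and
$\langle N,N\rangle=d^2r$ with a positive integer $d$, the same for
all three $M_i$. Up to left and right factors independent of $x$,
\[
M_1={\rm diag}\big((x-x_+)^d,\,(x-x_-)^d\big).
\]
Write $M_1$ as a polynomial in $x,t$ with coprime entries. It has
degree $d$ in $x$, and $\det M_1=c_1(t)h_1^d$. It is linear in $t$,
so $(\adj M_1\,\partial_tM_1)_0$ depends on $x$ only, and \eqref{dM}
gives $\det M_1=c_2(x)h_1$.

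Suppose that $d>1$. Then $h_1$ is factorized, and we can write
$h_1=\mu_1(x)\sqrt r$. In the same way $h_2=\mu_2(y)\sqrt r$ and
$h_3=\mu_3(z)\sqrt r$. By \eqref{hi}, $g/f=\mu_1(x)/\mu_2(y)$ and
$h/g=\mu_2(y)/\mu_3(z)$, so $f,g,h$ are all factorized. By Lemma
\ref{Lem aux} c), each side of the triangle would have exactly one
end with constant direction. This is impossible, so $d=1$.
\end{proof}

\section{Groups of higher rank}
\label{Sect rank}

Let $\g$ have rank at least 2. For a given edge, let $\g_X$ and
$\g_Y$ be the subalgebras generated by $U$ and by $V$. We use two
classical results.

The first is due to Lie (see \cite{O95}). A finite-dimensional Lie
algebra of holomorphic vector fields near $0\in\C$, not all of which
vanish at $0$, consists of quadratic vector fields in a suitable
local coordinate. The second is due to Ax \cite{Ax71}. If
$f_1,\dots,f_n\in x\C[[x]]$ are linearly independent over
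$\mathbb Q$, then the field
$\C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree
at least $n+1$ over $\C$.

\begin{lemma}\label{Lem biquad}
The function $h$ is biquadratic in suitable local coordinates.
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat the variable $x$. We will find a
non-zero finite-dimensional space of vector fields which is
invariant under brackets with all $h(\cdot,y)\partial_x$. The Lie
algebra generated by the latter acts on this space with a kernel of
dimension at most 1, because the centralizer of a non-zero vector
field is one-dimensional. So this Lie algebra is finite-dimensional,
and Lie's theorem applies.

Let $\cC$ be the space of the functions $\ell(X)$, $\ell\in\g^*$.
For $u=\ell(X)$ and $v=\ell(Y)$, equation \eqref{edge} reads
\begin{equation}\label{comp}
\ell([X,Y])=(hu'-h_xu)+(hv'-h_yv).
\end{equation}
For fixed $y$, the left side belongs to $\cC$.

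If $\g_Y\ne\g$, then $U\not\subset\g_Y$. The functions $\ell(X)$
with $\ell|_{\g_Y}=0$ form a non-zero space, which is invariant by
\eqref{comp}. If $h(\cdot,y)\in\cC$ for all $y$, then also
$h_y(\cdot,y)\in\cC$, and $\cC$ itself is invariant. It remains to
exclude the case where $\g_Y=\g$ and $h(\cdot,y)\notin\cC$ for
generic $y$.

Let $W$ be the Wronskian differential operator in $x$ with kernel
$\cC$, and put $p=Wh\not\equiv0$. If $\ell|_U=0$, then \eqref{comp}
gives $pv'-p_yv=0$, which determines $v$ up to a constant factor.
Hence $U\cap V$ has codimension at most 1 in $V$, and
\[
[V,V]=[U\cap V,V]\subset U+V .
\]
So $U+V$ is invariant under $\g_Y=\g$. Therefore $U+V=\g$, and
$U+\C Y(y)=\g$ for generic $y$.

Fix a generic $y$, and put $\psi=\int_0^x\rho(x,y)\,dx$. Let
$\ell\ne0$ satisfy $\ell(Y)=0$ and
$\ell([\,\cdot\,,Y])=\alpha\ell$ for some $\alpha\in\C$. Then
$u=\ell(X)\not\equiv0$, and $u/h$ is not constant, since
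$h\notin\cC$. Equation \eqref{comp} becomes
\begin{equation}\label{ode}
\frac{d}{d\psi}\Big(\frac uh\Big)=\alpha\,\frac uh-\ell(Y').
\end{equation}
For $\alpha=0$ we conclude that $\ell(Y')\ne0$. In other words,
\[
[\g,Y]+\C Y+\C Y'=\g .
\]
The codimension of $[\g,Y]$ is at least the rank, so the rank is 2.
Moreover, the map $(\gamma,c,y)\mapsto c\,{\rm Ad}_\gamma Y(y)$ from
$\bG\times\C^*\times\C$ to $\g$ is a submersion at generic points.
Consequently, $Y(y)$ is regular semisimple for generic $y$, and the
ratio of the values of two simple roots on $Y(y)$ is not constant.

Let $y$ vary in a small disc of generic points, and let $\alpha(y)$
be the value of a root on $Y(y)$. Functionals as above exist for the
eigenvalues $0$ and $\pm\alpha$. By \eqref{ode}, there are
$u_0,u_\pm\in\cC$ with
\[
u_0/h=c_0\psi+d_0,\qquad u_\pm/h=c_\pm e^{\pm\alpha\psi}+d_\pm,
\qquad c_0c_+c_-\ne0 .
\]
The relation $(u_+/h-d_+)(u_-/h-d_-)=c_+c_-$ shows that $h(\cdot,y)$
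is algebraic over the field generated by $\cC$. Hence so are
$\alpha\psi$ and $e^{\alpha\psi}$. This field has finite
transcendence degree and does not depend on $y$. By Ax's theorem,
the functions $\alpha(y)\psi(\cdot,y)$ span a finite-dimensional
space over $\mathbb Q$. So the holomorphic function
$\alpha(y)\rho(0,y)$ takes countably many values, and is constant.
This holds for each root, so all ratios of roots are constant, a
contradiction.
\end{proof}

The next proof studies the Lie algebra defined by the relations
\eqref{edge}. This idea goes back to Wahlquist and Estabrook
\cite{WE75}; for the Landau--Lifshitz and Krichever--Novikov
equations it leads to $\sll$-valued functions on an elliptic curve
\cite{RM93,IM02}. Our model below is Sklyanin's elliptic solution
\cite{Sk79} in algebraic form. The use of alternating identities to
bound the dimension is standard in the theory of polynomial
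identities \cite{R94}.

\begin{lemma}\label{Lem ends}
Exactly one of the algebras $\g_X$, $\g_Y$ coincides with $\g$.
\end{lemma}

\begin{proof}
{\em Step 1: the universal algebra.} By Lemma \ref{Lem biquad} we
may assume that $h=\sum_{i,j=0}^2h_{ij}x^iy^j$. Treat the $h_{ij}$
as indeterminates, and put $R=\C[h_{ij}]$. Let $\mathcal A$ be the
associative $R$-algebra with the generators $X_i,Y_j$ $(i,j\ge0)$
and with the relations which say that the formal series
$X=\sum X_ix^i$ and $Y=\sum Y_jy^j$ satisfy \eqref{edge}. Each
relation expresses $Y_jX_i$ as $X_iY_j$ plus a linear combination of
generators. These rewriting rules terminate and have no overlaps. By
the diamond lemma \cite{Be78}, the words in which all $X_i$ precede
all $Y_j$ form an $R$-basis. So the Lie $R$-subalgebras $\fF_X$ and
$\fF_Y$, generated by the $X_i$ and by the $Y_j$, intersect
trivially.

For each $a\in\fF_X$ there are $\theta_a\in R[y]$ and
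$\tilde a\in\fF_X[y]$ such that
\begin{equation}\label{aY}
[a,Y]=\theta_aY'-\theta_a'Y+\tilde a .
\end{equation}
For $a=X_i$ this is \eqref{edge}. The property passes to brackets,
because the commutator of two Lie derivatives is a Lie derivative.
Together with the symmetric statement, it shows that
$\fF=\fF_X\oplus\fF_Y$ is a Lie algebra.

{\em Step 2: a model for generic $h$.} Choose a basis $p_1,p_2,p_3$
of quadratic polynomials and a basis $\sigma_1,\sigma_2,\sigma_3$ of
$\sll$ with $p_ip_j'-p_i'p_j=p_k$ and
$[\sigma_i,\sigma_j]=\sigma_k$ for cyclic $(i,j,k)$. The M\"obius
group acts on the $p_i$ as $SO(3,\C)$. Hence the biquadratics which
are M\"obius equivalent to $\sum a_ip_i(x)p_i(y)$, with all
$a_i\ne0$, form a Zariski dense set $\Omega\subset\C^9$. For such a
diagonal $h$ and for
\[
X=\sum b_ip_i(x)\sigma_i,\qquad Y=\sum c_ip_i(y)\sigma_i,
\]
equation \eqref{edge} reads $b_ic_j+a_ic_k=a_jb_k$ for all
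permutations $(i,j,k)$. A solution over the field
$\mathbb K=\C((\mu^{-1}))$ is given by
\[
b_i=\sqrt{\mu^2+a_i^2}=\mu+O(\mu^{-1}),\qquad
c_i=\frac{a_ib_jb_k-b_ia_ja_k}{\mu^2}=a_i+O(\mu^{-1}).
\]
Thus each $h\in\Omega$ gives a homomorphism $\phi_h$ from
$\mathcal A$ to $2\times2$ matrices over $\mathbb K$, with
$\phi_h(\fF)\subset\sll(\mathbb K)$. Elements of $\phi_h(\fF_Y)$
contain no positive powers of $\mu$. On the other hand,
$\phi_h(\fF_X)$ lies in the Lie algebra
\[
\bigoplus_i\big(\C[\mu^2]\,b_i+\C[\mu^2]\,b_jb_k\big)\sigma_i .
\]
Each non-zero element of this algebra has positive degree in $\mu$,
since the two summands have positive degrees of different parity.
Hence $\phi_h(\fF_X)\cap\phi_h(\fF_Y)=0$.

{\em Step 3: two commuting ideals.} Let $\fN\subset\fF$ be the
common kernel of all $\phi_h$. By Step 2, $\fN=\fN_X\oplus\fN_Y$
with $\fN_X\subset\fF_X$ and $\fN_Y\subset\fF_Y$. Let $a\in\fN_X$
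and apply $\phi_h$ to \eqref{aY}. Both $\phi_h(\tilde a)$ and
$\phi_h(\theta_aY'-\theta_a'Y)$ must vanish. In the model $Y$ has
three linearly independent components, so $\theta_a$ vanishes at
$h$. As $\Omega$ is dense, $\theta_a=0$, and $[a,Y]\in\fN_X[y]$.
Thus $\fN_X$ is an ideal of $\fF$, and so is $\fN_Y$. They commute,
since they intersect trivially.

{\em Step 4: identities.} The algebra $\fF/\fN$ embeds into a
product of copies of $\sll(\mathbb K)$. So every multilinear Lie
polynomial which is alternating in four of its arguments vanishes on
$\fF/\fN$.

The algebra $\g$ does not have this property. Take linearly
independent $e_1,\dots,e_4\in\g$, and $q_1,\dots,q_4\in\g$ with
$[q_1,[q_2,[q_3,q_4]]]\ne0$. By Burnside's theorem there are
polynomials $\pi_i$ in operators from ${\rm ad}\,\g$ with
$\pi_ie_j=\delta_{ij}q_i$. Then
\[
\sum_{s\in S_4}{\rm sgn}(s)\,
[\pi_1e_{s(1)},[\pi_2e_{s(2)},[\pi_3e_{s(3)},\pi_4e_{s(4)}]]]\ne0 .
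\]
Expanding the $\pi_i$ into monomials, we obtain a non-vanishing Lie
polynomial of the required kind.

{\em Step 5: specialization.} The Taylor coefficients of the given
curves define a homomorphism of $\fF$ onto $\g$, which maps $\fF_X$
onto $\g_X$ and $\fF_Y$ onto $\g_Y$. The images of $\fN_X$ and
$\fN_Y$ are commuting ideals of $\g$, so they are not both equal to
$\g$. By Step 4, they are not both zero. Say, $\fN_X$ is mapped onto
$\g$ and $\fN_Y$ to zero. Then $\g_X=\g$. The algebra $\g_Y$ is a
quotient of $\fF_Y/\fN_Y$, so $\g_Y\ne\g$ by Step 4.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Th main} a), b)}]
Part a) follows from Lemmas \ref{Lem bilinear} and \ref{Lem biquad}.
For b), suppose that the rank is at least 2, and mark those corners
of a face whose curves generate $\g$. By Lemma \ref{Lem ends}, each
side has exactly one marked end. So every face has an even number of
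sides.
\end{proof}

\section{Discrete relativistic Toda type equations}
\label{Sect RTL}

Equation \eqref{dRTL} with $F'G'H'\ne0$ is a Toda type system on the
regular triangular lattice. Its edge Lagrangians are antiderivatives
of $F$, $-G$ and $-H$.

\begin{corollary}
Let equation \eqref{dRTL} possess an essential zero curvature
representation in some simple group. Then it is a restriction of a
3D consistent system of quad-equations on the dual kagome lattice,
and the functions $\varphi_1=1/F'$, $\varphi_2=-1/H'$,
$\varphi_3=-1/G'$ satisfy
\begin{multline}\label{Adler}
\big(\varphi_2(b)+\varphi_3(a+b)\big)\varphi_1'(a)
+\big(\varphi_1(a)+\varphi_3(a+b)\big)\varphi_2'(b)\\
=\big(\varphi_1(a)+\varphi_2(b)\big)\varphi_3'(a+b).
\end{multline}
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{Th main}. The condition $T=0$ of
Lemma \ref{Lem Poisson} does not depend on the coordinates. For the
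triangle $(x_k,\widetilde x_k,x_{k+1})$, with
$a=\widetilde x_k-x_k$ and $b=x_{k+1}-\widetilde x_k$, it is
\eqref{Adler}.
\end{proof}

Adler obtained \eqref{Adler} as the condition of invariance under
Legendre transformations \cite[Eq.~(10)]{A99}. He showed that its
solutions form nine families \cite[Theorem 2]{A99}, apart from two
degenerate cases: two of the $\varphi_i$ are constant, or
$\varphi_1(a)+\varphi_2(b)+\varphi_3(a+b)=0$. Thus essential zero
curvature representations, of whatever matrix size, produce no
equations \eqref{dRTL} beyond these.

The hypothesis of essentiality holds for the systems which motivated
this work. Each equation of the master system of
\cite[Section 9]{BoS10} has the form
\[
c\,(xy+ww')+x\,(p_1w+p_2w')+y\,(p_3w+p_4w')=0,\qquad c\ne0,
\]
with black fields $x,y$. It can hold identically in $x,y$ only if
$\{w,w'\}=\{0,\infty\}$, and then $p_1=p_3=0$ or $p_2=p_4=0$. In the
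notation of that paper, this does not happen for generic $\lambda$
as long as $\beta\delta\epsilon\eta\ne0$. The non-symmetric case
$\gamma=0$ is included. A similar inspection applies to the four
systems of \cite[Section 8]{BoS10}, for generic values of their
parameters. Equations of type Q in the sense of \cite{ABS09},
including the elliptic one used in \cite{AS04}, give essential
representations as well: a constant solution $(w,w')$ would produce
a factor of $Q^{xw}$ depending on $w$ alone.

Finally, the conditions on faces in Theorem \ref{Th main} b), c)
cannot be dropped. On $\mathbb Z^2$ consider the system
\[
x_N+x_S-x_E-x_W=0,
\]
where the subscripts denote the four neighbors of a vertex. Its edge
Lagrangians are $\pm x_ux_v$. Give the vertex $(i,j)$ the level
$i+j$, and give each square the level shared by two of its vertices.
Choose $A_m\in\g$ so that each pair $A_m,A_{m+1}$ generates $\g$;
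this is possible in every simple Lie algebra. An edge with the field
$x$ on the level $m$ and the field $y$ on the level $m+1$ separates
squares of the levels $m$ and $m+1$. Take
\[
L=\exp(-xA_{m+1})\exp(yA_m)
\]
as the transition from the first square to the second. The two ways
around a vertex of level $m$ give
$\exp(-xA_{m+1})\exp(sA_m)\exp(xA_{m-1})$, with $s=x_N-x_W$ and with
$s=x_E-x_S$. So this is an essential representation in an arbitrary
simple group. For $\g=\sll$, the projective coordinates at this
vertex are $\exp(\kappa_{m\pm1}x)$, where
$\kappa_m^2=\langle A_m,A_m\rangle$. In general they are not
M\"obius equivalent.

\section{Conclusions}
\label{Sect concl}

We have shown that the quad-equations found in \cite{BoS10} reflect
a general fact. On a triangulation, a single essential flat
connection forces the group $\PGL$, biquadratic functions $h_e$,
multi-affine quad-equations and their 3D consistency. The eighth
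vertex of the consistency cube is the Casimir function of the
bracket \eqref{bracket}, which is computed directly from the
Lagrangians.

Our theorem starts from a zero curvature representation and does not
assert that one exists. It provides a consistent cube at every
triangular face, and we do not claim that these cubes continue to
all of $\mathbb Z^3$ when the Lagrangians vary from edge to edge. It
would be interesting to decide when they do, and when an essential
representation belongs to a family with a spectral parameter.
Representations which are triangular on some of the edges also
remain to be classified.

\end{document}
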